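\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator*{\colim}{\mathsf{colim}}
\DeclareMathOperator*{\limit}{\mathsf{lim}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Ch}{\mathsf{Ch}_\Bbbk}
\newcommand{\Alg}{\mathsf{Alg}^{\mathsf{aug}}_n}
\newcommand{\Artin}{\mathsf{Artin}_n}
\newcommand{\Triv}{\mathsf{Triv}_n}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\ZMfld}{\mathcal{ZM}\mathsf{fld}_n}
\newcommand{\Disk}{\mathcal{D}\mathsf{isk}_{n,+}}
\newcommand{\ZEmb}{\mathsf{ZEmb}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\bBar}{\mathsf{Bar}}
\newcommand{\op}{\mathsf{op}}
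\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\dL}{\partial_{\mathsf L}}
\newcommand{\dR}{\partial_{\mathsf R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Poincar\'e/Koszul duality by cutting along hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Poincar\'e/Koszul duality theorem of Ayala and Francis, for all augmented $n$-disk algebras over a field and all zero-pointed manifolds. For an Artin algebra, the duality follows by handle induction from the nilpotence of one tower of bimodules. The general case is deduced from this by the Yoneda lemma.
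\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

How much does it take to prove Poincar\'e/Koszul duality? We will see that a handle decomposition, a nilpotent ideal, and the Yoneda lemma are enough.

\smallskip

We begin with the statement. An augmented $n$-disk algebra $A$ over a field $\Bbbk$ has a Koszul dual $\DD^nA$, the linear dual of its $n$-fold bar construction. One would like the factorization homologies of $A$ and of $\DD^nA$ to be dual, but in general they are not. Ayala \& Francis found the remedy in \cite{pkd}. They replace $\DD^nA$ by the Maurer--Cartan functor $\MC_A(R)=\Map(\DD^nR,A)$ on Artin $n$-disk algebras $R$, and they define factorization homology with coefficients in $\MC_A$ as a limit over the points of this functor. The following is their main theorem, which we prove as Theorem~\ref{main}.

\begin{theorem*}[Poincar\'e/Koszul duality, \cite{pkd}]
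For every augmented $n$-disk algebra $A$ in chain complexes over a field, and every zero-pointed $n$-manifold $M_\ast$, there is an equivalence
\[
\Bigl(\int_{M_\ast}A\Bigr)^\vee~\simeq~\int_{M_\ast^\neg}\MC_A~,
\]
natural in $A$ and in $M_\ast$.
\end{theorem*}

Here $M_\ast$ comes from a compact cobordism by collapsing one end and deleting the other, and $M_\ast^\neg$ comes from doing the opposite. As in \cite{pkd}, the proof has two halves: the duality for Artin algebras, and a Kan extension from their Koszul duals to all algebras. It is the proofs of these two halves that we replace.

\smallskip

For the first half, let $R$ be Artin. Factorization homology can be recovered from the complements of an infinite family of parallel hypersurfaces. So, by induction on handles, it suffices to show the same for the functor $M_\ast\mapsto(\int_{M_\ast^\neg}R)^\vee$. Removing a hypersurface from $M_\ast$ amounts to collapsing it in $M_\ast^\neg$. Excision writes $\int_{M_\ast^\neg}R$ as $P\ot_BQ$, and the collapse inserts the augmentation $B\to\Bbbk$ in the middle. If only $m$ hypersurfaces are used, the error is therefore dual to
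\[
P\ot_B\underbrace{I\ot_B\cdots\ot_BI}_{m}\ot_BQ~,
\]
where $I$ is the augmentation ideal of $B$. The ideal $\sH_0I$ is nilpotent, so these errors die as $m$ grows.

For the second half, we observe that the free algebra on one generator of degree $-m$ is the Koszul dual of an Artin algebra once $m$ is large. This free algebra corepresents the $m$th space of the spectrum underlying the augmentation ideal. A spectrum is the colimit of its spaces, suitably desuspended, and so the required Kan extension property reduces to the Yoneda lemma. The table compares the two proofs.

\smallskip

\begin{center}
\begin{tabular}{|p{2.5cm}|p{4.7cm}|p{4.1cm}|}
\hline
{\bf Step} & {\bf In \cite{pkd}} & {\bf Here}\\ \hline
Artin coefficients & Goodwillie tower, cardinality filtration, Ran spaces, Atiyah duality for configuration spaces & handle induction, nilpotence of $\sH_0I$\\ \hline
Image of $\DD^n$ & identified with finitely presented coconnective algebras & shown to contain some free algebras\\ \hline
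Arbitrary coefficients & coconnectivity of pushouts via trees, a localization theorem for simplicial resolutions & Yoneda lemma\\ \hline
\end{tabular}
\end{center}

\smallskip

Several of the ideas have a history. Francis proved non-abelian Poincar\'e duality by checking excision; see \cite{fact}. The work closest to our first half is that of Matsuoka \cite{matsuoka}, who proves excision for compactly supported factorization homology of positively filtered complete algebras, starting from Koszul duality for $\cE_n$-algebras. We use no filtration on the algebra, and we obtain the local duality as a consequence of the global one. Cubes of complements of disjoint closed sets, combined with handle induction, come from the manifold calculus of Weiss and Goodwillie--Weiss \cite{weiss,gw}. The tower above is the Adams tower of $B\to\Bbbk$, and its convergence under a nilpotence hypothesis is a relative of Dwyer's theorem on the Eilenberg--Moore spectral sequence \cite{dwyer}. For $\cE_n$-algebras, and with another construction of $\DD^n$, Propositions~\ref{ff} and~\ref{free} have counterparts in Lurie's \cite[\S4]{dag10}. The second half borrows from that work the idea of reading a spectrum off from highly shifted square-zero extensions; Kan extension from coconnective objects is also central in Brantner--Mathew \cite{bm}. Lastly, there are operadic forms of the duality, due to Amabel \cite{amabel} for connected algebras and to Malin \cite{malin1,malin2} for modules over $\cE_n$. They do not treat formal moduli coefficients.

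\begin{remark*}
No result proved in \cite{pkd} is used. Besides general $\infty$-category theory and differential topology, we quote only Theorems~\ref{neg}, \ref{foundations} and~\ref{stable}. These set up zero-pointed factorization homology and describe free and trivial algebras, and they are inputs to \cite{pkd} as well. We do not reprove the auxiliary results of \cite{pkd}, such as the comparison of the Goodwillie and cardinality towers.
\end{remark*}

\textbf{Section 1} collects the definitions and the quoted results. \textbf{Section 2} contains all of the geometry and proves the duality for nilpotent coefficients. \textbf{Section 3} deduces the main theorem.

\subsection*{Terminology}
We use $\infty$-categories as in \cite{HTT} and \cite{HA}. Fix $n\geq1$ and a field $\Bbbk$, and let $\Ch$ be the $\infty$-category of chain complexes with its tensor product. Grading is homological, and all conditions on a complex refer to its homology.
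\begin{itemize}
\item A complex is \emph{connective} if it lies in degrees $\geq0$, and \emph{coconnective} if it lies in degrees $\leq0$.
\item It is of \emph{finite type} if each homology group is finite dimensional, and \emph{finite} if their sum is.
\item If $A$ is augmented over $\Bbbk$, then $\ov A$ is the fiber of the augmentation.
\end{itemize}

\section{Review of reduced factorization homology}

\subsection{Zero-pointed manifolds}
Let $\ov M$ be a compact smooth $n$-manifold with $\partial\ov M=\dL\sqcup\dR$. It determines the based spaces
\[
M_\ast=(\ov M\sm\dR)/\dL\qquad\text{and}\qquad M_\ast^\neg=(\ov M\sm\dL)/\dR~,
\]
where collapsing the empty set means adding a base point. A \emph{zero-pointed $n$-manifold} is a based space of this form, with its smooth structure away from the base point. By the unzipping construction of \cite{aft}, these are the objects considered in \cite{pkd}.

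A \emph{zero-pointed embedding} $f\colon M_\ast\to M'_\ast$ is a based map that restricts to a smooth open embedding on the preimage of $M'_\ast\sm\ast$. These form spaces $\ZEmb(M_\ast,M'_\ast)$, topologized as in \cite{ZP}. The resulting topological category $\ZMfld$ is symmetric monoidal under wedge sum, and its unit $\ast$ is a zero object. The full subcategory $\Disk$ consists of the $U_+$ with $U$ a finite disjoint union of copies of $\RR^n$.

\begin{theorem}[\cite{ZP}]\label{neg}
Negation is a symmetric monoidal involution $\neg\colon\ZMfld\simeq\ZMfld^{\op}$. It exchanges $\RR^n_+$ with $(\RR^n)^+$, and it carries an open inclusion to the associated collapse map.
\end{theorem}

\subsection{Reduced factorization homology}
The $\infty$-category of augmented $n$-disk algebras is $\Alg=\Fun^\ot(\Disk,\Ch)$. We also write $A$ for the complex $A(\RR^n_+)$, which is an augmented $\cE_n$-algebra. The functor $A\mapsto\ov A$ is conservative and preserves limits and sifted colimits \cite[\S\S3.2.2--3.2.3]{HA}. \emph{Factorization homology} is the left Kan extension
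\begin{equation}\label{colim}
\int_{M_\ast}A~=~\colim_{(U_+\to M_\ast)\in(\Disk)_{/M_\ast}}A(U_+)~.
\end{equation}
It is connective if $A$ is. It preserves sifted colimits in $A$, because each $A(U_+)$ is a tensor power of $A$.

For an augmented $\cE_j$-algebra $B$, the bar construction $\bBar B=\Bbbk\ot_B\Bbbk$ is an augmented $\cE_{j-1}$-algebra. Write $\bBar^n$ for the $n$-fold iterate.

\begin{theorem}[\cite{ZP}]\label{foundations}
\begin{enumerate}
\item[]
\item The functor $\int A\colon M_\ast\mapsto\int_{M_\ast}A$ is symmetric monoidal. The assignment $A\mapsto\int A$ is a fully faithful left adjoint to the restriction $\Fun^\ot(\ZMfld,\Ch)\to\Alg$.
\item There is an equivalence $\int_{(\RR^n)^+}A\simeq\bBar^nA$, natural in $A$.
\end{enumerate}
\end{theorem}

Let $B$ be an augmented associative algebra with a right module $P$ and a left module $Q$. The skeleta of the two-sided bar construction filter $P\ot_BQ$ exhaustively, with layers
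\begin{equation}\label{layers}
P\ot(\ov B[1])^{\ot p}\ot Q~,\qquad p\geq0~.
\end{equation}
In particular, if $\ov B$ lies in degrees $\geq j$ with $j\geq0$, then $\ov{\bBar B}$ lies in degrees $\geq j+1$. If $\ov B$ lies in degrees $\leq-j$ with $j\geq1$, then $\ov{\bBar B}$ lies in degrees $\leq1-j$.

\subsection{Free and trivial algebras}
Let $\sF\colon\Ch\to\Alg$ be left adjoint to $A\mapsto\ov A$. The space of $i$-ary operations of the $n$-disk operad is $\Conf_i(\RR^n)\times\sO(n)^i$. Hence $\sF V$ is, as an $\cE_n$-algebra, free on $V':=\sC_\ast(\sO(n);\Bbbk)\ot V$:
\begin{equation}\label{free-formula}
\ov{\sF V}~\simeq~\bigoplus_{i\geq1}\sC_\ast\bigl(\Conf_i(\RR^n);\Bbbk\bigr)\ot_{\Sigma_i}(V')^{\ot i}~.
\end{equation}
An $\sO(n)$-module $W$ in $\Ch$ determines the \emph{trivial} algebra $\Bbbk\oplus W$.

\begin{theorem}[{\cite[\S2]{cotangent}, \cite[\S5.2.3 and \S7.3.4]{HA}}]\label{stable}
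\begin{enumerate}
\item[]
\item The $n$-fold bar construction of the free augmented $\cE_n$-algebra on a complex $W$ is $\Bbbk\oplus W[n]$, naturally in $W$.
\item The stabilization of $\Alg$ is the $\infty$-category of $\sO(n)$-modules in $\Ch$, and $\Omega^\infty$ is the trivial algebra functor. In particular, an infinite loop object of $\Alg$ is a trivial algebra.
\end{enumerate}
\end{theorem}

\section{Cutting}

\subsection{Main results}
We state the two results of this section first. They are proved in \S\ref{sec.finite} and \S\ref{sec.nilpotent}.

\begin{theorem}[Finiteness]\label{finite}
Let $A\in\Alg$ be of finite type, and let $M_\ast$ be a zero-pointed $n$-manifold.
\begin{enumerate}
\item If $\ov A$ is connective, then $\int_{M_\ast}A$ is connective and of finite type.
\item If $\ov A$ lies in degrees $\leq-n-1$, then $\int_{M_\ast}A$ is coconnective and of finite type.
\end{enumerate}
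\end{theorem}

Linear duality is a symmetric monoidal anti-equivalence between connective complexes of finite type and coconnective complexes of finite type. Suppose a symmetric monoidal functor $H\colon\ZMfld\to\Ch$ takes its values in one of these two classes. Then
\[
H^\dagger(M_\ast)~:=~H(M_\ast^\neg)^\vee
\]
is a symmetric monoidal functor with values in the other, and $H\mapsto H^\dagger$ is a contravariant involution on such functors. For $A$ as in either case of Theorem~\ref{finite}, the \emph{Koszul dual} $\DD^nA$ of \cite{pkd} is the restriction of $(\int A)^\dagger$ to $\Disk$. Its underlying complex is $(\bBar^nA)^\vee$. The counit of the adjunction in Theorem~\ref{foundations} is a map
\[
\theta\colon\int\DD^nA\longrightarrow\Bigl(\int A\Bigr)^\dagger
\]
of symmetric monoidal functors. It is natural in $A$, and it is an equivalence on $\Disk$.

\begin{definition}
An algebra $R\in\Alg$ is \emph{nilpotent} if it is connective and of finite type, and $\sH_0\ov R$ is a nilpotent ideal of the ring $\sH_0R$.
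\end{definition}

\begin{theorem}[Duality for nilpotent algebras]\label{nilpotent}
If $R$ is nilpotent, then
\[
\theta\colon\int_{M_\ast}\DD^nR\longrightarrow\Bigl(\int_{M_\ast^\neg}R\Bigr)^\vee
\]
is an equivalence for every zero-pointed $n$-manifold $M_\ast$.
\end{theorem}

\begin{remark}
The hypothesis on $\sH_0\ov R$ cannot be dropped. For $n=1$ and $R=\Bbbk\times\Bbbk$ we have $\DD^1R\simeq\Bbbk$, while $\int_{S^1_+}R\simeq\Bbbk\times\Bbbk$.
\end{remark}

\subsection{Descent}
It is convenient to allow base points without compact neighborhoods. A \emph{zero-pointed space} is a compactly generated Hausdorff based space $Y_\ast$ with the structure of a smooth $n$-manifold on $Y_\ast\sm\ast$. The spaces $\ZEmb$ and the formula (\ref{colim}) make sense for these without change. Call $Y_\ast$ \emph{tame} if it is homotopy equivalent, through zero-pointed embeddings, to a zero-pointed manifold. Tame spaces are closed under wedge sum and form a symmetric monoidal $\infty$-category equivalent to $\ZMfld$. So $\int A$ is symmetric monoidal on tame spaces.

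In what follows, $T$ ranges over the nonempty finite subsets of $\NN$, ordered by reverse inclusion.

\begin{lemma}[Descent]\label{descent}
Let $K_1,K_2,\dots$ be pairwise disjoint closed subsets of a zero-pointed space $Y_\ast$, none containing $\ast$. Put $K_T=\bigcup_{j\in T}K_j$. For every $A\in\Alg$, the map
\[
\colim_T\int_{Y_\ast\sm K_T}A\longrightarrow\int_{Y_\ast}A
\]
is an equivalence.
\end{lemma}

\begin{proof}
The colimit (\ref{colim}) is the value on the presheaf $\ZEmb(-,Y_\ast)$ of the colimit-preserving extension of $A$ to presheaves on $\Disk$. So it suffices to show, for each $U_+\in\Disk$, that $\ZEmb(U_+,Y_\ast)$ is the homotopy colimit of the spaces $\ZEmb(U_+,Y_\ast\sm K_T)$.

Let $\Omega_T\subset\ZEmb(U_+,Y_\ast)$ be the open set of maps that send no center of a component of $U$ into $K_T$. A given map sends centers into only finitely many $K_j$. Hence the $T$ for which it lies in $\Omega_T$ are the nonempty finite subsets of a nonempty set, and they form a contractible poset. By the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, $\ZEmb(U_+,Y_\ast)$ is the homotopy colimit of the $\Omega_T$.

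It remains to see that $\ZEmb(U_+,Y_\ast\sm K_T)\subset\Omega_T$ is a weak equivalence. For a compact family in $\Omega_T$, there is an $\epsilon>0$ such that every member sends the $\epsilon$-balls about the centers into $Y_\ast\sm K_T$. Precompose with an isotopy that fixes the centers and shrinks each component of $U$ into its $\epsilon$-ball. This deformation preserves both spaces and moves the family into the smaller one.
\end{proof}

\subsection{Excision}\label{sec.excision}
Let $\ov M$ be a compact $n$-manifold with boundary. A \emph{neck} is a continuous map $\pi\colon\ov M\to[-1,1]$ that is the projection on a bicollar $\ov N\times[-1,1]\subset\ov M$ of a compact neat hypersurface $\ov N$, and that takes only the values $\pm1$ elsewhere. Choose a collar of $\partial\ov M$ that is a product along the bicollar, so that $\pi$ is constant on the collar lines.

Let $X$ be obtained from $\ov M$ by deleting some boundary components, and put $N=\ov N\cap X$. Let $J\subset[-1,1]$ be a finite union of relatively open intervals. Let $S\subset(-1,1)$ be a finite set, required to be empty unless $N$ is compact. Define
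\[
X_J=X\cap\pi^{-1}J~,\qquad Z_S=\partial X\cup(N\times S)~,\qquad X(J,S)=X_J/Z_S~,
\]
where $O/Z$ abbreviates $O/(O\cap Z)$. The zero-pointed space $X(J,S)$ is covariant in $J$ by inclusions and in $S$ by collapse maps. It takes disjoint unions in $J$ to wedge sums. We write $X(J)$ for $X(J,\emptyset)$.

\begin{lemma}\label{collar}
\begin{enumerate}
\item[]
\item Each $X(J,S)$ is tame.
\item Let $t_1,t_2,\dots$ be distinct points of $J\cap(-1,1)$ outside $S$, and put $t_T=\{t_j\mid j\in T\}$. Then $\colim_T\int_{X(J\sm t_T,S)}A\to\int_{X(J,S)}A$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial X\times[0,2]\subset X$ be the collar, and let $C=\partial X\times[0,1)$. For $u\in[0,1]$, let $\rho_u\colon X\to X$ move points along the collar lines toward $\partial X$, crushing $[0,u]$ to $0$ and stretching $(u,2]$ diffeomorphically over $(0,2]$. We take $\rho_0$ to be the identity, and each $\rho_u$ to be the identity near $2$ and off the collar. These maps commute with $\pi$ and preserve $C$ and $Z_S$, and $\rho_1(C)\subset\partial X$. Consequently, for $J\subset J'$, the inclusion
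\begin{equation}\label{fatten}
X(J,S)\longrightarrow\bigl(X_J\cup(C\cap X_{J'})\bigr)/Z_S
\end{equation}
is an equivalence. Its inverse is induced by $\rho_1$, and the $\rho_u$ provide both homotopies.

For (1), discard the points of $S$ outside $J$, which does not change $X(J,S)$, and take $J'=[-1,1]$. The target of (\ref{fatten}) is then obtained from $\ov M$ by collapsing the compact set $Z_S$ and deleting a compact set disjoint from it, namely $\pi^{-1}([-1,1]\sm J)\sm C$ together with $\ov M\sm X$. Both sets are finite unions of submanifolds with corners in standard position. Removing open regular neighborhoods of them and rounding corners gives a compact manifold that exhibits the target as a zero-pointed manifold.

For (2), apply Lemma~\ref{descent} to $X(J,S)$ and the closed sets $K_j=(N\times\{t_j\})\sm C$. The inclusion $X(J\sm t_T,S)\to X(J,S)\sm K_T$ is the instance of (\ref{fatten}) for $J\sm t_T\subset J$, so it is an equivalence.
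\end{proof}

Fix $A\in\Alg$ and set
\[
P=\int_{X([-1,1))}A~,\qquad B=\int_{X((-1,1))}A~,\qquad Q=\int_{X((-1,1])}A~.
\]
The spaces $X(J)$ are functorial for orientation-preserving embeddings of the sets $J$ that are the identity near $\pm1$. In the usual way (compare \cite[\S3]{fact}), this makes $B$ an associative algebra, with right module $P$ and left module $Q$. The collapse to $\ast$ augments $B$.

\begin{prop}[Excision]\label{excision}
Let $s_1<\dots<s_m$ be points of $(-1,1)$, with $m=0$ unless $N$ is compact. The cube $S\mapsto\int_{X([-1,1],S)}A$, indexed by the subsets $S$ of $\{s_1,\dots,s_m\}$, is equivalent to the cube
\[
S~\longmapsto~P\ot_BB_1^S\ot_B\cdots\ot_BB_m^S\ot_BQ~,\qquad
B_i^S=\begin{cases}\Bbbk&s_i\in S~,\\ B&s_i\notin S~,\end{cases}
\]
whose maps are induced by the augmentation. For $m=0$ this reads $\int_{X/\partial X}A\simeq P\ot_BQ$.
\end{prop}

\begin{proof}
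The points $s_i$ divide $(-1,1)$ into $m+1$ gaps. Choose an increasing sequence in each gap. Given nonempty finite sets $T_0,\dots,T_m$ of points from these sequences, let $J\subset[-1,1]$ be the complement of their union. Applying Lemma~\ref{collar}(2) once for each gap gives
\[
\int_{X([-1,1],S)}A~\simeq~\colim_{T_0,\dots,T_m}\int_{X(J,S)}A~,
\]
naturally in $S$.

The space $X(J,S)$ is a wedge of tame spaces indexed by the components of $J$. If a component contains a point $s_i\in S$, then contracting it linearly onto $s_i$ is a homotopy from the identity of its summand to the zero map. So collapsing all such summands is an equivalence, natural in $S$ and in the $T_i$. Therefore
\[
\int_{X(J,S)}A~\simeq~P\ot B^{\ot(|T_0|-1)}\ot B_1^S\ot B^{\ot(|T_1|-1)}\ot\cdots\ot B_m^S\ot B^{\ot(|T_m|-1)}\ot Q~.
\]
Removing a point from $T_i$ merges two adjacent intervals, which is a multiplication or an action. Adding a point to $S$ collapses a summand, which is the augmentation. Thus the diagram is the multisimplicial bar construction of the asserted tensor product, restricted in each variable along the functor that regards $T_i$ as an object of $\Delta^{\op}$. This functor is final. Indeed, its restriction to the subsets of $\{0,\dots,p\}$ is final in $\Delta_{\leq p}^{\op}$ by \cite[Lemma 1.2.4.17]{HA}, and we may take the union over $p$.
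\end{proof}

\subsection{Support for Theorem~\ref{finite} (finiteness)}\label{sec.finite}
Both theorems are proved by the same induction. Given $M_\ast$, build $\ov M$ from $\dL\times[0,1]$ by attaching handles in order of increasing index \cite{milnor}. Let $q$ be the largest index, with $q=0$ if there are no handles. We induct on $q$, and for fixed $q$ on the number of $q$-handles.

If $q=0$, then $M_\ast$ is the wedge of an object of $\Disk$ with the cone $(\dL\times[0,1))/\dL$. Sliding the cone into its vertex shows that it is a zero object. So $M_\ast$ is equivalent to an object of $\Disk$.

If $q>0$, let $D^q\times D^{n-q}$ be the last handle, and choose a neck along
\[
\ov N=\{\,|x|=\tfrac12\,\}\times D^{n-q}~\cong~S^{q-1}\times D^{n-q}
\]
with $\pi=1$ at the center of the handle. This neck is disjoint from $\dL$. It cuts $M_\ast$ into three pieces:
\begin{equation}\label{pieces}
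M'_\ast~,\qquad(S^{q-1}\times\RR^{n-q+1})_+~,\qquad\RR^n_+~,
\end{equation}
where $M'_\ast$ is obtained by omitting the last handle. The middle piece has handles of index $0$ and $q-1$ only. So these pieces precede $M_\ast$ in the induction. So does the complement in $M_\ast$ of $\pi^{-1}S$, for any nonempty finite $S\subset(-1,1)$, since it is the wedge of $M'_\ast$, of $|S|-1$ copies of the middle piece, and of $\RR^n_+$.

\begin{proof}[Proof of Theorem~\ref{finite}]
In case (2) we prove the sharper statement that the reduced part of $\int_{M_\ast}A$ lies in degrees $\leq q-n-1$. For $q=0$ both cases are clear, since $\int_{M_\ast}A$ is a tensor power of $A$.

For $q>0$, apply Proposition~\ref{excision} with $X=\ov M\sm\dR$ and $m=0$. It gives $\int_{M_\ast}A\simeq P\ot_BQ$, where $P$, $B$ and $Q$ are the values on the pieces (\ref{pieces}). The inductive hypothesis applies to all three, so each layer (\ref{layers}) is of finite type. In case (1), the $p$th layer lies in degrees $\geq p$. In case (2), $\ov B[1]$ lies in degrees $\leq q-n-1\leq-1$. So the $p$th layer lies in degrees $\leq p(q-n-1)$ for $p\geq1$, and the reduced part of the layer $P\ot Q$ lies in degrees $\leq q-n-1$. In either case only finitely many layers contribute to each degree, and the bounds follow.
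\end{proof}

\subsection{Support for Theorem~\ref{nilpotent} (duality)}\label{sec.nilpotent}
Fix a nilpotent algebra $R$. Let $X$ and $\pi$ be as in \S\ref{sec.excision} with $N$ compact. Form $P$, $B$ and $Q$ with coefficients in $R$; they are connective. Let $I=\ov B$, regarded as a $B$-bimodule.

\begin{lemma}\label{ideal}
The ideal $\sH_0I\subset\sH_0B$ is nilpotent.
\end{lemma}

\begin{proof}
Let $V$ be a union of open $(n-1)$-disks in the interior of $N$, one in each of its $c$ components. The inclusion of $V\times(-1,1)$ induces a map of augmented associative algebras $R^{\ot c}\to B$. The augmentation ideal of $(\sH_0R)^{\ot c}$ is nilpotent, so it suffices to show that this map is onto on $\sH_0$.

By (\ref{colim}), $\sH_0B$ is spanned by the images of the groups $\sH_0R(U_+)$ under zero-pointed embeddings $f\colon U_+\to X((-1,1))$. After shrinking the components of $U$, we may assume that $f$ sends each of them either to the base point or into its complement. A further isotopy moves the embedded components into $V\times(-1,1)$. So $f$ factors up to homotopy through $(V\times(-1,1))_+$.
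\end{proof}

Put $\Phi_m=P\ot_BI^{\ot_Bm}\ot_BQ$. Applying $I\to B$ to the last copy of $I$ gives a map $\Phi_{m+1}\to\Phi_m$.

\begin{lemma}\label{tower}
There is an $r$ such that, for all $m$ and $d$, the map $\Phi_{m+rd}\to\Phi_m$ is zero on homology in degrees $<d$.
\end{lemma}

\begin{proof}
Choose $r$ with $(\sH_0I)^r=0$. The bimodule map $I^{\ot_Br}\to B$ has connective source and is zero on $\sH_0$. Hence it factors, as a bimodule map, through the cover $\tau_{\geq1}B$. It follows that $\Phi_{m+rd}\to\Phi_m$ factors through
\[
P\ot_BI^{\ot_Bm}\ot_B(\tau_{\geq1}B)^{\ot_Bd}\ot_BQ~,
\]
which lies in degrees $\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotent}]
Write $G=(\int R)^\dagger$. We use the induction of \S\ref{sec.finite}. The case $q=0$ holds because $\theta$ is an equivalence on $\Disk$.

For $q>0$, take the neck in the last handle and points $s_1<s_2<\cdots$ of $(-1,1)$. Let $K_j$ be the hypersurface $\pi^{-1}(s_j)$ of $M_\ast$. By induction, $\theta$ is an equivalence on each $M_\ast\sm K_T$. By Lemma~\ref{descent}, $\int_{M_\ast}\DD^nR$ is the colimit of the $\int_{M_\ast\sm K_T}\DD^nR$. So it suffices to show that
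\begin{equation}\label{goal}
\colim_TG(M_\ast\sm K_T)\longrightarrow G(M_\ast)
\end{equation}
is an equivalence.

Take $X=\ov M\sm\dL$, for which $N=\ov N$ is compact. For $T\subset\{1,\dots,m\}$, possibly empty, the negation of $M_\ast\sm K_T$ is $X([-1,1],\{s_j\mid j\in T\})$, and inclusions negate to collapse maps. By Proposition~\ref{excision}, the cube $T\mapsto\int_{(M_\ast\sm K_T)^\neg}R$ is obtained from $m$ copies of the arrow $B\to\Bbbk$ by tensoring over $B$, with $P$ and $Q$ at the ends. Its total fiber is therefore $\Phi_m$. For $m'<m$, its map to the total fiber of the face indexed by $\{1,\dots,m'\}$ is the map $\Phi_m\to\Phi_{m'}$ above. Dualizing, the cofiber of
\[
\colim_{\emptyset\neq T\subset\{1,\dots,m\}}G(M_\ast\sm K_T)\longrightarrow G(M_\ast)
\]
is $\Phi_m^\vee$, and the cofiber of (\ref{goal}) is $\colim_m\Phi_m^\vee$. By Lemma~\ref{tower}, every homology class of $\Phi_m^\vee$ dies at a later stage. So this colimit is zero.
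\end{proof}

\section{Factorization homology of formal moduli problems}

\subsection{Formal moduli}
The following definitions are those of \cite{pkd}, with non-unital algebras replaced by the corresponding augmented ones.

\begin{definition}
Let $\Triv\subset\Alg$ consist of the trivial algebras $\Bbbk\oplus W$ with $W$ finite and connective. Let $\Artin$ be the smallest full subcategory of connective augmented $n$-disk algebras that contains $\Triv$ and has the following property. If $R\to\Bbbk\oplus W$ is a map from an object of $\Artin$ to an object of $\Triv$, then the pullback $R\times_{\Bbbk\oplus W}\Bbbk$, formed among connective algebras, lies in $\Artin$.
\end{definition}

\begin{definition}
For $A\in\Alg$, the \emph{Maurer--Cartan functor} $\MC_A$ sends $R\in\Artin$ to the space $\Map(\DD^nR,A)$. Its factorization homology is
\[
\int_{M_\ast}\MC_A~=~\limit_{(R,\;\DD^nR\to A)}\int_{M_\ast}R~,
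\]
where the limit is taken over the $\infty$-category of elements of $\MC_A$.
\end{definition}

\begin{lemma}\label{artin}
Every Artin algebra is nilpotent.
\end{lemma}

\begin{proof}
This is clear for objects of $\Triv$. Suppose $R$ is nilpotent, and let $R'=R\times_{\Bbbk\oplus W}\Bbbk$ be the pullback in $\Alg$. It is of finite type. The pullback among connective algebras is its connective cover, which has the same $\sH_0$. As an $R'$-module, the fiber of $R'\to R$ is the fiber of $\Bbbk\to\Bbbk\oplus W$, on which $R'$ acts through its augmentation. So $\sH_0\ov{R'}$ annihilates the kernel of $\sH_0R'\to\sH_0R$. If $(\sH_0\ov R)^r=0$, it follows that $(\sH_0\ov{R'})^{r+1}=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Poincar\'e/Koszul duality for formal moduli]\label{main}
There is a canonical equivalence
\[
\Bigl(\int_{M_\ast}A\Bigr)^\vee~\simeq~\int_{M_\ast^\neg}\MC_A
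\]
of contravariant functors of $A\in\Alg$ and $M_\ast\in\ZMfld$. In particular, let $\ov M$ be a compact cobordism with boundary $\dL\sqcup\dR$. Then the dual of the reduced factorization homology of $\ov M\sm\dR$ with coefficients in $A$ is the reduced factorization homology of $\ov M\sm\dL$ with coefficients in $\MC_A$.
\end{theorem}

We give the proof now, using Propositions~\ref{ff} and~\ref{resolve} below. Let $\cK\subset\Alg$ be the full subcategory of algebras equivalent to $\DD^nR$ for some Artin $R$.

\begin{proof}
Consider the maps
\[
\Bigl(\int_{M_\ast}A\Bigr)^\vee\longrightarrow\limit_{(R,\;\DD^nR\to A)}\Bigl(\int_{M_\ast}\DD^nR\Bigr)^\vee\longleftarrow\limit_{(R,\;\DD^nR\to A)}\int_{M_\ast^\neg}R~=~\int_{M_\ast^\neg}\MC_A~.
\]
The first is induced by the maps $\DD^nR\to A$, and the second by the transpose of $\theta$. Both are natural in $A$ and $M_\ast$.

By Lemma~\ref{artin} and Theorem~\ref{nilpotent}, $\theta$ is an equivalence for each Artin $R$. By Theorem~\ref{finite}, $\int_{M_\ast^\neg}R$ is of finite type, so it agrees with its double dual. Hence the second map is an equivalence.

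By Proposition~\ref{ff}, the indexing $\infty$-category is $(\cK_{/A})^{\op}$. So the first map is the dual of $\colim_{E\in\cK_{/A}}\int_{M_\ast}E\to\int_{M_\ast}A$, which is an equivalence by Proposition~\ref{resolve}.
\end{proof}

\subsection{Koszul duals of Artin algebras}

\begin{prop}\label{ff}
The functor $\DD^n\colon\Artin^{\op}\to\Alg$ is fully faithful.
\end{prop}

\begin{proof}
By Theorem~\ref{nilpotent}, the composite of $\DD^n$ with the fully faithful functor $\int$ is $R\mapsto(\int R)^\dagger$. This is fully faithful, because $\int$ is and $\dagger$ is an involution.
\end{proof}

Next we show that $\cK$ contains enough free algebras. We need a Whitehead theorem for the bar construction.

\begin{lemma}\label{whitehead}
Let $f$ be a map of augmented $n$-disk algebras whose augmentation ideals lie in degrees $\leq-n$. If $\bBar^nf$ is an equivalence, then so is $f$.
\end{lemma}

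\begin{proof}
By the bound following (\ref{layers}), the first $n-1$ bar constructions keep the augmentation ideals in degrees $\leq-1$. So it suffices to treat a single bar construction, for a map $f\colon B\to B'$ of augmented associative algebras with ideals in degrees $\leq-1$.

Suppose the cofiber $Y$ of $f$ is nonzero, and let $t$ be the top degree of its homology. The cofiber of $\bBar f$ is filtered by the cofibers of the maps $(\ov B[1])^{\ot p}\to(\ov{B'}[1])^{\ot p}$ for $p\geq1$. Each of these is a finite extension of complexes $(\ov B[1])^{\ot a}\ot Y[1]\ot(\ov{B'}[1])^{\ot b}$, so it lies in degrees $\leq t+1$. The first stage is $Y[1]$, and the quotient by it has no homology in degree $t+2$. Therefore the nonzero group $\sH_{t+1}(Y[1])$ injects into the homology of the cofiber of $\bBar f$.
\end{proof}

Put $m_0=2n+1+\dim\sO(n)$, and let $\cV\subset\Ch$ consist of the finite complexes in degrees $\leq-m_0$.

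\begin{prop}\label{free}
For each $V\in\cV$, the free algebra $\sF V$ lies in $\cK$.
\end{prop}

\begin{proof}
Write $E=\sF V$. The complex $V'=\sC_\ast(\sO(n);\Bbbk)\ot V$ is finite and lies in degrees $\leq-2n-1$. The manifold $\Conf_i(\RR^n)/\Sigma_i$ has the homotopy type of a finite complex of dimension at most $ni$. So the $i$th summand of (\ref{free-formula}) is finite and lies in degrees $\leq-(n+1)i$. Thus Theorem~\ref{finite}(2) applies to $E$, and we may form $(\int E)^\dagger$ and its restriction $R=\DD^nE$.

We first check that $R$ is Artin. By Theorems~\ref{foundations}(2) and~\ref{stable}(1), there is an equivalence $\ov{\DD^n\sF V}\simeq(V'[n])^\vee$, natural in $V$. This complex is finite and connective, and it is exact as a functor of $V$. So $\DD^n\sF$ carries the pushout square exhibiting $V$ as the suspension of $V[-1]\in\cV$ to a pullback square of algebras. Iterating gives
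\[
R~\simeq~\Omega\,\DD^n\sF(V[-1])~\simeq~\Omega^2\,\DD^n\sF(V[-2])~\simeq~\cdots~,
\]
which exhibits $R$ as an infinite loop object. By Theorem~\ref{stable}(2), $R$ lies in $\Triv$.

Now apply $\dagger$ to the counit $\int R\to(\int E)^\dagger$. Together with Theorem~\ref{nilpotent}, this gives a map
\[
\int E\longrightarrow\Bigl(\int R\Bigr)^\dagger~\simeq~\int\DD^nR~.
\]
Since $\int$ is fully faithful, it is induced by a map of algebras $f\colon E\to\DD^nR$. The counit is an equivalence on $\RR^n_+$, so the displayed map is an equivalence on $(\RR^n)^+$. That is, $\bBar^nf$ is an equivalence. By the bound following (\ref{layers}), $\ov{\bBar^nR}$ lies in degrees $\geq n$, so $\ov{\DD^nR}$ lies in degrees $\leq-n$. Lemma~\ref{whitehead} now shows that $f$ is an equivalence.
\end{proof}

\subsection{Resolving by free algebras}
Let $\cF\subset\Alg$ be the full subcategory of the algebras $\sF V$ with $V\in\cV$.

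\begin{lemma}\label{dense}
For every $A\in\Alg$, the $\infty$-category $\cF_{/A}$ is sifted, and the map $\colim_{E\in\cF_{/A}}E\to A$ is an equivalence.
\end{lemma}

\begin{proof}
The subcategory $\cF$ is closed under finite coproducts. So $\cF_{/A}$ has finite coproducts, and it is sifted.

The presheaf $\Map(-,A)$ on $\cF$ is the colimit of the representable presheaves mapping to it. Evaluate this at $\sF(\Bbbk[-m])$ for $m\geq m_0$. We find that
\[
\colim_{E\in\cF_{/A}}\Omega^\infty(\ov E[m])\longrightarrow\Omega^\infty(\ov A[m])
\]
is an equivalence of spaces. As $\cF_{/A}$ is weakly contractible, the colimit may equally be formed in pointed spaces. Every spectrum $Y$ is naturally the colimit over $m\geq m_0$ of $\Sigma^{-m}\Sigma^\infty\Omega^\infty\Sigma^mY$. Interchanging colimits, we conclude that $\colim\ov E\to\ov A$ is an equivalence of spectra. The forgetful functors from $\Alg$ to $\Ch$ and from $\Ch$ to spectra are conservative and preserve sifted colimits, so the lemma follows.
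\end{proof}

\begin{prop}\label{resolve}
For every $A\in\Alg$ and $M_\ast\in\ZMfld$, the map
\[
\colim_{E\in\cK_{/A}}\int_{M_\ast}E\longrightarrow\int_{M_\ast}A
\]
is an equivalence.
\end{prop}

\begin{proof}
The functor $\int_{M_\ast}\colon\Alg\to\Ch$ preserves sifted colimits. By Lemma~\ref{dense}, it is therefore a left Kan extension of its restriction to $\cF$. By Proposition~\ref{free}, $\cF\subset\cK$. By transitivity of Kan extensions \cite[Proposition 4.3.2.8]{HTT}, the functor is also a left Kan extension of its restriction to $\cK$, which is the assertion.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
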